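\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\varepsilon}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\Prob{{\rm Prob}}

\begin{document}

\title{Level repulsion in strongly anisotropic disordered systems:
exact spacing laws in place of a non-integer $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the transmission eigenvalues of $N$ Anderson chains
coupled by a transverse hopping $t$. For strips of length
$L\ge(2N+3)(4N-1)$ and any disorder, we prove that the probability of a
spacing smaller than $s$ is of order $s\min(1,s/t^{N-1})$, uniformly in
$0<t\le1$. The repulsion exponent is thus exactly 1, but it appears only
below a scale exponentially small in the width. For every rectangle,
squares included, we find the small-spacing law in the limit $t\to0$. It is
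a staircase with steps at $t,t^2,\dots,t^{N-1}$. These laws replace the
non-integer exponent $\beta(t)$ proposed for this model on numerical
grounds. If the transverse hopping is itself random, every $0<\beta<1$
occurs as a true exponent.
\end{abstract}

\maketitle

Coherent transport through a sample with $N$ open channels is described by
parameters $0\le z_1\le\dots\le z_N$, which give the conductance
\be
g=\sum_{i=1}^N\cosh^{-2}(z_i/2).
\ee
The random matrix theory (RMT) and the Dorokhov-Mello-Pereyra-Kumar (DMPK)
equation treat the $z_i$ as repelling levels \cite{Been}. The density of
spacings vanishes as $s^\beta$, with $\beta=1,2$ or 4 according to the
symmetry.

Muttalib and Klauder \cite{MK} generalized the DMPK equation so that a
continuous parameter takes the place of $\beta$. Marko\v s \cite{Markos}
proposed the strongly anisotropic Anderson model as a realization. His
numerical spacings were fitted by $s^{\beta(t)}$, with $\beta(t)$ growing
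continuously from 0 to 1 with the transverse hopping $t$. Later simulations
of strongly disordered samples showed that the symmetry value of $\beta$
returns at very small spacings \cite{MS}, and an approximate treatment of
eigenvector correlations led to the same conclusion \cite{DMM}. On the
rigorous side, Goldsheid and Sodin \cite{GS}, following Ricci and Stein,
proved that the transfer matrix of a sufficiently long strip has a bounded
density. At fixed $t$ this implies at least linear repulsion. None of these
works gives the dependence of the spacing law on the anisotropy.

\medskip

In this paper we derive this dependence from the Hamiltonian. We locate the
onset of linear repulsion, obtain the spacing law above it for strong
anisotropy, and show how to produce a true non-integer exponent.

The model consists of $N\ge2$ chains of $L\ge2$ sites with hard walls. At
the band center the Schr\"odinger equation reads
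\be\label{se}
\psi_{x+1}+\psi_{x-1}+(V_x+h)\psi_x=0,\qquad\psi_x\in\mathbb R^N .
\ee
The only nonzero entries of $h$ are $h_{j,j+1}=h_{j+1,j}=t_j\in[0,1]$. The
case $t_j=t$ is the model of Ref.~\cite{Markos}. For $1\le x\le L$, the
entries $\e_p$, $p=(x,j)$, of the diagonal matrix $V_x$ are independent and
uniform on $[-W/2,W/2]$, with $W>0$. In the leads $V_x=0$. We write $\omega$
for the set of all $\e_p$ and $\omega_j$ for those on chain $j$. We also put
$\theta_{jj}=1$,
\be
\theta_{jk}=\theta_{kj}=t_j\cdots t_{k-1}\quad(j<k),\qquad
\theta=\theta_{1N},
\ee
and $\Delta=\min_i(z_{i+1}-z_i)$. Positive constants $c,C$ may depend on
$N$, $L$, $W$ and the interval $I$ below, but not on $t_j$ or $s$.

Our first result holds for any anisotropy.

(A) {\it Let $L\ge L_0=(2N+3)(4N-1)$. For all $t_j\in(0,1]$ and $0<s\le1$,
\be\label{A}
c\,s\min\Big(1,\frac s\theta\Big)\le\Prob(\Delta\le s)
\le C\,s\min\Big(1,\frac s\theta\Big).
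\ee
At fixed $t_j$, $s^{-2}\,\Prob(\Delta\le s)$ has a positive finite limit as
$s\to0$. The lower bound in (\ref{A}) holds for every $L\ge2$.}

For $t_j=t$ the exponent is therefore $\beta=1$, and it sets in at
$s\sim t^{N-1}$. Since $L_0$ does not depend on $W$, this covers ballistic,
diffusive and localized strips.

The second result resolves the range $s\gtrsim t^{N-1}$. Let $z(\omega_j)$
be the parameter of the isolated chain $j$, and $\rho$ its probability
density. Fix a compact interval $I\subset(0,\infty)$ with
$\kappa=2\int_I\rho^2>0$. Let ${\cal N}(s)$ count the pairs $i<k$ with
$z_i,z_k\in I$ and $z_k-z_i\le s$.

(B) {\it Let $t_j=t$ and $L\ge2$. As $t$ and $s$ tend to zero in any manner,
\be\label{B}
\frac{\langle{\cal N}(s)\rangle}{s}
=\kappa\sum_{d=1}^{N-1}(N-d)\,\Phi_d\Big(\frac{s}{t^d}\Big)+o(1).
\ee
The functions $\Phi_d$, given by Eq.~(\ref{Phi}), are continuous and
nondecreasing, with $\Phi_d(0)=0$ and $\Phi_d(\infty)=1$.}

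Thus $\langle{\cal N}(s)\rangle/s$ has the plateaus
\be\label{plateau}
\tfrac12\kappa\,(N-d)(N-d+1)\qquad{\rm for}\quad t^d\ll s\ll t^{d-1},
\ee
$1\le d\le N-1$, and it tends to zero for $s\ll t^{N-1}$. A law $s^\beta$
would make the ratio of successive plateaus independent of $d$, which it is
not. A power-law fit between $s=t^{d+1/2}$ and $s=t^{d-1/2}$,
$1\le d\le N-2$, returns
\be\label{app}
\beta_{\rm fit}=\frac{1+o(1)}{\ln(1/t)}\,\ln\frac{N-d+1}{N-d-1}.
\ee
This number is positive and vanishes as $t\to0$, as does the exponent of
Ref.~\cite{Markos}, but it depends on the fitting range. That a staircase of
couplings can imitate fractional repulsion was shown by B\"acker et
al.~\cite{Backer} for energy levels of systems with a mixed phase space.

\medskip

The proofs start from the transfer matrix. Since $\|h\|<2$, we can define
$K=\arccos(-h/2)$ and $S=\sin K=(1-h^2/4)^{1/2}$. Real solutions in a lead
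are
\be
\psi_x=S^{-1/2}\,\Re(e^{iKx}{\bf a}),\qquad
{\bf a}\in\mathbb C^N=\mathbb R^{2N}.
\ee
The transfer matrix $M\in{\rm Sp}(2N,\mathbb R)$ maps the left amplitude to
the right one. Up to non-random symplectic factors on both sides, it equals
\be
A_L\cdots A_1,\qquad A_x=\begin{pmatrix}-V_x-h&-1\\1&0\end{pmatrix}.
\ee
The matrix $Z=\ln(M^TM)$ has eigenvalues $\pm z_i$ \cite{Been}. It acts as
$Z{\bf a}=\zeta\bar{\bf a}$, where $\zeta$ is complex symmetric with
singular values $z_i$.

For $p=(x,j)$ put $w_p=e^{-iKx}S^{-1/2}e_j$. By Eq.~(\ref{se}), crossing the
site $p$ changes the amplitude by $i\e_pw_p\Re(w_p^\dag{\bf a})$. Adding
this map to its transpose gives
\be\label{born}
\zeta=i\sum_p\e_p\,w_pw_p^T+O(|\omega|^2).
\ee

We use two simple tools. The first is that the sample splits in two when
some $t_l$ vanishes. Consider a matrix which is analytic in the parameters
and respects this splitting. Its block between chains $j$ and $k$ vanishes
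whenever $t_l=0$ for some $j\le l<k$. This block is therefore $\theta_{jk}$
times an analytic function, and is $O(\theta_{jk})$ on compact sets. We call
such matrices {\it graded}. All the matrices above are graded.

The second tool is the reduction to two levels. Suppose that $Z$ has an
eigenvalue of multiplicity exactly two at some point of the parameter space.
Let $B$ be an analytic real $2N\times2$ matrix with orthonormal columns,
which span the eigenspace at that point. With $\Pi=1-BB^T$, the two levels
are the zeros of $\det\Sigma(z)$, where
\be\label{schur}
\Sigma=B^T(Z-z)B-B^TZ\Pi\,[\Pi(Z-z)\Pi]^{-1}\Pi ZB .
\ee
At the degenerate point $d\Sigma=B^T(dZ)B-dz$. Near it, therefore,
$\partial_z\Sigma=-1+o(1)$, and ${\rm Tr}\,\Sigma=0$ has a unique analytic
solution $z_*$. Put $F_1=\Sigma_{11}-\Sigma_{22}$ and $F_2=\Sigma_{12}$ at
$z=z_*$. The eigenvalues of $\Sigma(z_*)$ are
$\pm\frac12(F_1^2+4F_2^2)^{1/2}$, so the two levels have the spacing
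\be\label{gap}
[1+o(1)]\,(F_1^2+4F_2^2)^{1/2}.
\ee

\medskip

We first prove the lower bound in (A), by constructing a crossing between
the two outermost chains. Take the sites $p=(1,1)$ and $r=(2,1)$. Take
$q=(1,N)$ for even $N$, and $q=(2,N)$ for odd $N$. We have
$S^{-1}e^{\pm iK}=-S^{-1}h/2\pm i$, and $S^{-1}$ is a series in $h^2$ with
positive coefficients. Hence
\be\label{overlaps}
w_p^\dag w_q=0,\quad w_p^\dag w_r=-i,\quad|w_q^\dag w_r|\ge c\theta,
\ee
and $w_q^\dag w_r$ is real.

Write $\omega=\eta\hat\omega$. The matrix $Z/\eta$ is graded, and at
$\eta=0$ it is given by Eq.~(\ref{born}). Choose $\hat\e_p=|w_p|^{-2}$,
$\hat\e_q=-|w_q|^{-2}$ and all other $\hat\e=0$. Then 1 is an eigenvalue of
multiplicity exactly two, with the eigenvectors
\be
u_1=e^{i\pi/4}w_p/|w_p|,\qquad u_2=e^{-i\pi/4}w_q/|w_q| .
\ee
Apply the reduction to $Z/\eta$ with $B=(u_1,u_2)$. For any site $n$,
$\partial\Sigma_{ab}/\partial\hat\e_n=\Re[i(u_a^\dag w_n)(u_b^\dag w_n)]$
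at this point. From Eq.~(\ref{overlaps}),
\be
\frac{\partial F_1}{\partial\hat\e_p}=|w_p|^2,\quad
\frac{\partial F_2}{\partial\hat\e_p}=0,\quad
\frac{\partial F_2}{\partial\hat\e_r}=\frac{w_q^\dag w_r}{|w_p||w_q|}.
\ee
When any $t_l$ vanishes, $u_1$ and $u_2$ lie in different parts of the
sample and $F_2\equiv0$. So $F_2/\theta$ is analytic, and the map
\be\label{chart}
(\hat\e_p,\hat\e_r)\mapsto(F_1,F_2/\theta)
\ee
has a Jacobian bounded away from zero for all $t_j\in[0,1]$.

Now fix a small $\eta>0$, such that $\eta\hat\omega$ lies inside the support
of the disorder, and let the other $\hat\e$ vary in a small fixed
neighborhood. By the inverse function theorem, the map (\ref{chart}) covers
a neighborhood of the origin whose size does not depend on $t_j$. By
Eq.~(\ref{gap}), $\Delta\le s$ whenever $|F_1|\le cs$ and
$|F_2/\theta|\le c\min(1,s/\theta)$. The area of this rectangle gives the
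lower bound.

\medskip

For the upper bound we need the density of $M$, with its sharp dependence on
the $t_j$. Put $\Theta=\prod_{j<k}\theta_{jk}^4$, and let $\mu$ be the Haar
measure of ${\rm Sp}(2N,\mathbb R)$ divided by $\Theta$. We claim that
\be\label{dens}
\Prob(M\in E)\le C\mu(E)\qquad{\rm for}\quad L\ge L_0 .
\ee
The passage from a Jacobian to an $L^p$ estimate, and then to a bounded
convolution, is known \cite{GS,GHS}. Here it has to be made uniform in the
anisotropy.

Consider the product $T$ of $4N-1$ consecutive matrices $A_x$. The Lie
algebra of the group, of dimension $n=N(2N+1)$, is the space of quadratic
forms in the initial data $(\psi_1,\psi_0)$. Up to normalization,
$T^{-1}\partial T/\partial\e_p$ is the form $\psi(p)^2$. Divide the
coefficients of these forms which couple chains $j$ and $k$ by
$\theta_{jk}$. This gives a matrix $\cal D$ with $n$ rows and one column for
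each site. Its entries are polynomials in $\omega$ and $t_j$. Its
$n\times n$ minors are Jacobians of $T$ with respect to $\mu$.

We show that, for each choice of $t_j\in[0,1]$, $\cal D$ has rank $n$ for
some real $\omega$. Take $V_x=-R\,{\rm diag}(1,\dots,N)$ for all $x$, with
$R$ large. The solutions of Eq.~(\ref{se}) are
\be
\psi(x,j)=\sum_af_{ja}\,(\xi_a^+\lambda_a^x+\xi_a^-\lambda_a^{-x}),
\ee
where $\lambda_a/R\to a$. The eigenvector matrix $f$ of $V_x+h$ is graded,
and perturbation theory in $h/R$ gives
\be
f_{ja}=\theta_{ja}R^{-|j-a|}\,[o_{ja}+O(1/R)],
\ee
with $o_{ja}=\pm1/|j-a|!$. The change from the initial data to the
$\xi_a^\pm$ is graded, and so is its inverse. It therefore preserves the
rank of the rescaled forms, also when some $t_l=0$. We must thus show that
the equations
\be\label{lin}
\sum_{a\le b}\sum_{\sigma,\sigma'=\pm}\gamma_{ab}^{\sigma\sigma'}\,
\frac{R^{b-a}f_{ja}f_{jb}}{\theta_{ab}}\,
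(\lambda_a^\sigma\lambda_b^{\sigma'})^x=0
\ee
force all $\gamma$ to vanish. Here $\gamma_{aa}^{-+}$ is omitted,
$1\le j\le N$, and a shift of the origin lets us take $-N\le x\le3N-2$. As
$R\to\infty$, the fraction tends to $o_{ja}o_{jb}\ne0$ for $a\le j\le b$,
and to zero otherwise.

Substitute $\gamma^{++}\to R^{-2(2N-1)}\gamma^{++}$ and
$\gamma^{--}\to R^{-2}\gamma^{--}$. Multiply the equations with $x\ge2N-1$
by $R^{-2(x-2N+1)}$, and those with $x\le-1$ by $R^{2(x+1)}$. All
coefficients now have finite limits. In the limit, the $2N-1$ equations with
$0\le x\le2N-2$ contain only $\gamma^{+-}$ and $\gamma^{-+}$. For $j=1$ only
$a=1$ contributes, and we have a Vandermonde system with the distinct nodes
$1$ and $(a/b)^{\pm1}$, $b>a$. These unknowns vanish. For $j=2$ only $a=2$
then remains, and so on up to $j=N$. In the same way, the $N$ equations with
$x\ge2N-1$, whose nodes are $ab$, give $\gamma^{++}=0$. The $N$ equations
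with $x\le-1$, whose nodes are $1/(ab)$, give $\gamma^{--}=0$. The limiting
system has full rank, and hence so has (\ref{lin}) for large $R$.

By compactness it follows that, for each choice of the $t_j$, some minor
${\cal J}(\omega)$ of $\cal D$ has a coefficient of modulus at least $c$.

Next we bound the degree of $\cal J$ in a single variable $\e_p$. The matrix
$A_x$ depends on it through a right factor $e^{\e_pX}$, where $X$
corresponds to the square of a linear form. After a conjugation, which
leaves the determinant unchanged, each column of $\cal J$ is either
independent of $\e_p$ or a fixed vector multiplied by
\be
1-\e_p\,{\rm ad}X+\tfrac12\e_p^2\,({\rm ad}X)^2 .
\ee
The map ${\rm ad}X$ has rank $2N$, and its square has rank 1. In a suitable
basis one row is therefore quadratic in $\e_p$, $2N-1$ rows are linear, and
the others are constant. The degree is at most $2N+1$.

A polynomial $P$ of one variable and degree at most $D$ satisfies
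$\int_{-W/2}^{W/2}|P|^{-\alpha}\le C\|P\|^{-\alpha}$ for $0<\alpha<1/D$.
Here $\|P\|$ is the largest modulus of a coefficient; the bound follows by
factorizing $P$ and using H\"older's inequality. Applying it to one variable
after another, we obtain
\be\label{neg}
\langle|{\cal J}|^{-\alpha}\rangle\le C,\qquad\alpha=1/(2N+2).
\ee

Fix the $\e_p$ which do not label the columns of $\cal J$. The conditional
density of $T$ with respect to $\mu$ is a constant times
$\sum|{\cal J}|^{-1}$, summed over the preimages with ${\cal J}\ne0$. By
B\'ezout's theorem there are at most $C$ of these. A change of variables,
Jensen's inequality and Eq.~(\ref{neg}) show that the density $\varphi$ of
$T$ obeys
\be
\int\varphi^{1+\alpha}d\mu\le C\langle|{\cal J}|^{-\alpha}\rangle\le C .
\ee
Now $1+\alpha=m/(m-1)$ with $m=2N+3$, and the group is unimodular. By
Young's inequality, the convolution of $m-1$ copies of $\varphi$ is bounded
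in $L^m(\mu)$. One more convolution gives a continuous density bounded by
$C$. This uses $m(4N-1)=L_0$ columns of the sample. Further columns and the
non-random factors preserve both properties, which proves (\ref{dens}).

\smallskip

We now pass from $M$ to $\zeta$. Write $M=Oe^{Z/2}$ with $O\in{\rm U}(N)$.
The Haar measure is $dO\,d\zeta$ times a continuous function of $\zeta$, and
both $O$ and $Z$ are graded.

For each $O$, one of a fixed finite set of phases $e^{i\chi}$ keeps the
spectrum of $e^{i\chi}O$ at a distance at least $c$ from $-1$. The Cayley
transform of $e^{i\chi}O$ is then a graded Hermitian matrix, and $dO$ has a
bounded density in this chart. The values of $O$ which occur thus have
measure at most $C\prod_{j<k}\theta_{jk}^2$. By (\ref{dens}), the density of
$\zeta$ is at most $C\prod_{j<k}\theta_{jk}^{-2}$, and it vanishes unless
$|\zeta_{jk}|\le C\theta_{jk}$.

At the cost of a constant factor, we may therefore take $\Re\zeta_{jk}$ and
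$\Im\zeta_{jk}$, $j\le k$, independent and uniform on
$[-C\theta_{jk},C\theta_{jk}]$.

Suppose that two levels lie within $s$ of a given $y\ge0$. The Takagi
factorization of $\zeta$ provides a complex $N\times2$ matrix $U$ with
\be\label{frame}
U^\dag U=1,\qquad\|\zeta\bar U-yU\|\le s .
\ee
Let $\zeta',U'$ be another such pair. Since $\zeta'$ is symmetric,
$U'^\dag\zeta\bar U$ and $U'^\dag\zeta'\bar U$ lie within $s$ of $yU'^\dag U$
and of its complex conjugate, respectively. If $U$ and $U'$ are within
$\delta$ of an isometry $U_0$, we conclude that
\be\label{cone}
\|\Re U_0^\dag(\zeta-\zeta')\bar U_0\|\le2s+2\delta\|\zeta-\zeta'\| .
\ee

By the Cauchy-Binet formula, some two rows $j<k$ of $U_0$ have a determinant
$D_0$ with $|D_0|^2\ge2/[N(N-1)]$. Keep only the entries
$\zeta_{jj},\zeta_{kk},\zeta_{jk}$. The complex-linear map from them to the
symmetric $2\times2$ matrix $U_0^\dag\zeta\bar U_0$ has a determinant of
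modulus $|D_0|^3$. Splitting its columns into real and imaginary parts gives
eight real determinants, one of which is at least $|D_0|^3/8$ in modulus.
Hence we can select the real or the imaginary part of each of the three
entries so that $\zeta\mapsto\Re U_0^\dag\zeta\bar U_0$ has a bounded
inverse on these three coordinates.

Fix a small $\delta=\delta(N)$ and freeze all the other coordinates. By
(\ref{cone}), the matrices which satisfy (\ref{frame}) with $U$ within
$\delta$ of $U_0$ form a set of diameter at most $Cs$. Its probability is at
most
\be
Cs^2\min(1,s/\theta_{jk})\le Cs^2\min(1,s/\theta).
\ee
Finitely many $U_0$ suffice, and the levels are bounded. Summing over the
$O(1/s)$ relevant multiples $y$ of $s$ gives the upper bound in (\ref{A}).

Finally, $M$ has a continuous density of compact support. The polar form of
the Haar measure \cite{Been} shows that the joint density of the levels is
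\be
\prod_{i<k}|\cosh z_i-\cosh z_k|\,\prod_i\sinh z_i
\ee
times a continuous function of compact support. So
$s^{-2}\Prob(\Delta\le s)$ converges, and the lower bound makes the limit
positive. This completes the proof of (A).

\medskip

To prove (B), we begin with a single chain and show that $z$ has no critical
point with $z>0$. Let $A_L\cdots A_1u=\tau u'$, where $u,u'$ are unit
singular vectors and $\tau=e^{z/2}$. Let $\psi$ and $\phi$ be the solutions
with $(\psi_1,\psi_0)=u$ and $(\phi_L,-\phi_{L+1})=u'$. Then
$\partial\tau/\partial\e_x=-\phi_x\psi_x$, and
\be\label{bc}
\begin{split}
(\phi_0,-\phi_1)&=\tau(\psi_1,\psi_0),\\
(\psi_{L+1},\psi_L)&=\tau(\phi_L,-\phi_{L+1}).
\end{split}
\ee
At a critical point $\phi_x\psi_x=0$ for $1\le x\le L$, and by (\ref{bc})
also for $x=0$ and $x=L+1$. The Wronskian of the two solutions is
$\tau\ne0$, so they vanish on alternate sites. Equation (\ref{se}) then
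forces all $\e_x=0$, which means $z=0$. In particular, $\rho$ is bounded
near $I$.

Next we show that pairs with a third level nearby are negligible. This needs
an analogue of Minami's estimate \cite{Minami}. As $s,t\to0$, consider a
limit point $(\omega,y,U_0)$ of solutions of (\ref{frame}) with $y$ in a
compact neighborhood of $I$ in $(0,\infty)$. At $t=0$ the matrix $\zeta$ is
diagonal, with entries $z(\omega_l)e^{2i\chi_l}$. Row $l$ of $U_0$ is
$e^{i\chi_l}$ times a real vector $b_l$, which vanishes unless
$z(\omega_l)=y$.

Choose $j,k$ with $b_j,b_k$ independent. On each of these two chains choose
one $\e_p$ with $\partial z/\partial\e_p\ne0$. In these two variables the map
\be
\Re U_0^\dag(d\zeta)\bar U_0=
b_jb_j^T\,dz(\omega_j)+b_kb_k^T\,dz(\omega_k)
\ee
is injective. By (\ref{cone}), in a neighborhood of the limit point the
condition (\ref{frame}) confines the two variables to a set of diameter
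$Cs$. Its probability, given all the other chains, is at most $Cs^2$.
Finitely many such neighborhoods cover all cases with small $s$ and $t$.

If we also require that a third chain has $|z(\omega_l)-y|\le2\delta$,
independence gives a further factor $C\delta$. We sum over $y$ as before.
The pairs which have three or more of the $z(\omega_l)$ within $\delta$
contribute at most $C\delta$ to the upper limit of
$\langle{\cal N}(s)\rangle/s$.

The levels differ from the $z(\omega_l)$ by $O(t)$. Each remaining pair
therefore belongs to exactly two chains, $j$ and $k=j+d$, and $\omega$ is
close to the hypersurface
\be
\Gamma=\{z(\omega_j)=z(\omega_k)>0\}.
\ee
Apply the reduction (\ref{schur}) with $B=(u_j,u_k)$, the eigenvectors of
$Z$ at $t=0$ with eigenvalues $z(\omega_j)$ and $z(\omega_k)$. The function
$F_2$ vanishes if any of $t_j,\dots,t_{k-1}$ does. Hence
\be\label{F12}
\begin{split}
F_1&=z(\omega_j)-z(\omega_k)+O(t),\\
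F_2&=t^d\,[v_d(\omega)+O(t)],
\end{split}
\ee
where the errors are analytic.

Let $Z_l$ be the diagonal block of chain $l$ at $t=0$, and let
$\tilde Z_{ab}$ be the value of $Z_{ab}/\theta_{ab}$ at $t=0$. Expanding
(\ref{schur}), we find on $\Gamma$
\be\label{v}
v_d=\sum u_j^T\tilde Z_{jl_1}\frac1{z-Z_{l_1}}\tilde Z_{l_1l_2}\cdots
\frac1{z-Z_{l_m}}\tilde Z_{l_mk}\,u_k .
\ee
Here $z=z(\omega_j)$, and the sum runs over all $j<l_1<\dots<l_m<k$,
$m\ge0$. The block $\tilde Z_{ab}$ can be computed with the hoppings outside
the chains $a,\dots,b$ set to zero. So $v_d$ involves only the chains
$j,\dots,k$, and it is the same function for all $N-d$ pairs at distance $d$.

We claim that $v_d\ne0$ almost everywhere on $\Gamma$. Since $z$ has no
critical points there, $\Gamma$ is an analytic manifold. Since
$Z_l^2=z(\omega_l)^2$, the function
\be\label{cleared}
v_d^2\prod_{j<l<k}[z^2-z(\omega_l)^2]^2
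\ee
is analytic on $\Gamma$. It suffices to show that it is nonzero somewhere
and that $\Gamma$ is connected.

Use the chart (\ref{chart}) for a strip of $d+1$ chains at $t=0$. It
provides a point of $\Gamma$ at which, in the notation of that chart,
$F_2/\theta\ne0$. The intermediate chains are off resonance there. Near this
point the spacing of the pair is at least $ct^d$ for small $t$. If $v_d$
vanished there, (\ref{gap}) and (\ref{F12}) would give nearby points with
spacing $o(t^d)$. So (\ref{cleared}) is nonzero at this point.

For connectedness, write the energies of one chain as $(\e_1,\omega')$. The
function $\cosh z=\frac12{\rm Tr}\,M^TM$ is quadratic in $\e_1$, with a
positive leading coefficient and a minimum $\ell(\omega')$. Solving for
$\e_1$ on both chains represents $\Gamma$, apart from the free variables of
the other chains, by four sheets over the set
\be
\{(\omega_j',\omega_k',Y):\ Y>1,\ Y\ge\ell(\omega_j'),\ Y\ge\ell(\omega_k')\},
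\ee
where $Y=\cosh z$. This set is connected, because $Y$ can always be
increased. If only $\e_1$ and $\e_2$ are nonzero, then
$\cosh z=1+\frac12[\e_1^2\e_2^2+(\e_1-\e_2)^2]$. All four sheets therefore
meet at $\omega_j'=\omega_k'=(1,0,\dots,0)$, $Y=5/4$. The claim follows.

It remains to integrate. By passing to subsequences we may assume that each
$s/t^d$ has a limit $u\in[0,\infty]$. Near $\Gamma$, use $F_1$ as one of the
coordinates and rescale it by $s$. We have
\be
\int dF_1\,{\bf 1}[F_1^2+4F_2^2\le s^2]=2s\,(1-4F_2^2/s^2)_+^{1/2}.
\ee
The faces of the disorder cube and the end points of $I$ meet $\Gamma$ in
null sets. By (\ref{gap}), (\ref{F12}) and dominated convergence, followed by
$\delta\to0$, the pair $(j,k)$ contributes $\kappa\Phi_d(u)$ to
$\langle{\cal N}(s)\rangle/s$, where
\be\label{Phi}
\Phi_d(u)=\big\langle(1-4v_d^2/u^2)_+^{1/2}\big\rangle_\Gamma .
\ee
Here $\langle\cdot\rangle_\Gamma$ is the disorder average with the normalized
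weight $(2/\kappa)\,{\bf 1}_I(z(\omega_j))\,\delta(z(\omega_j)-z(\omega_k))$.
Since $0<|v_d|<\infty$ almost everywhere, $\Phi_d$ rises continuously from 0
to 1. Summing over the pairs proves (B).

\medskip

Because the constants in (A) do not depend on the hoppings, we may average
over them. This produces true non-integer exponents.

(C) {\it Let $L\ge L_0$, and let the $t_j$ be random and independent of
$\omega$. Suppose that $\Prob(\theta\le x)/x^\nu$ lies between two positive
constants for $0<x\le1$, where $0<\nu<1$. Then
$\Prob(\Delta\le s)/s^{1+\nu}$ lies between two positive constants for
$0<s\le1$, so that $\beta=\nu$.}

Indeed,
\be
\langle\min(1,s/\theta)\rangle=s+\int_s^1\Prob(\theta\le s/u)\,du
\ee
is of order $s^\nu$. A single hopping $t_j$ with density $\nu t^{\nu-1}$,
the others being fixed, gives any $\beta=\nu\in(0,1)$. A common hopping $t$,
drawn uniformly from $(0,1]$ for each sample, gives $\beta=1/(N-1)$ for
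$N\ge3$. Fractional repulsion caused by singular distributions of matrix
elements is known for $2\times2$ matrices \cite{GR}. In the last example the
distribution of $t$ is regular, and the singularity is generated by the
$N-1$ hops across the strip.

For non-random $t$, a continuously varying exponent is impossible in any
geometry.

(D) {\it Let $t_j=t\in(0,1]$ and $L\ge2$. The limit
\be
1+\beta(t)=\lim_{s\to0}\frac{\ln\Prob(\Delta\le s)}{\ln s}
\ee
exists. The function $\beta(t)$ is piecewise constant, with finitely many
pieces, and its values are rational and at most 1.}

To see this, note that the set of $(t,s,\omega)$ with $\Delta\le s\le1$ is
globally subanalytic. By the theorem of Comte, Lion and Rolin \cite{CLR},
its volume in $\omega$ is a polynomial in finitely many globally subanalytic
functions of $(t,s)$ and their logarithms. This volume is positive by the
lower bound in (A). At fixed $t$, Puiseux expansion shows that it is
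asymptotic to a positive multiple of $s^{1+\beta}|\ln s|^k$, with rational
$\beta$. The same lower bound gives $\beta\le1$. The function $\beta(t)$ is
definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ \cite{DM}, in
which every definable subset of the line is a finite union of points and
intervals. Its range is countable and hence finite, and each level set is
such a union.

\medskip

In conclusion, we have determined how anisotropy changes the repulsion of
transmission eigenvalues in the Anderson model. Two levels which belong to
chains at distance $d$ repel only at spacings below $t^d$. For $t\to0$ this
gives the staircase (\ref{B}) in every rectangle. For $L\ge L_0$ the
repulsion is linear at all $t>0$, and its onset is at $t^{N-1}$. An RMT
ensemble with $\beta\ne1$ therefore cannot describe the smallest spacings of
such strips. Nor can the growth of the conductance fluctuations with
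anisotropy be attributed there to a change of the true exponent.

We have not proved the upper bound in (\ref{A}) for $L<L_0$. For the squares
simulated in Ref.~\cite{Markos}, our results are (B), (D) and the lower bound
in (A). The limit in (B) is taken at fixed $N$ and $L$, so Eq.~(\ref{app})
identifies a mechanism for the fitted exponents but does not predict their
values at the parameters of those simulations.

\end{document}
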